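\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Three critical points]{Manifolds which admit maps with three critical points into the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed oriented manifold $M$ of even dimension $m\geq 10$ has a smooth map to $S^2$ with at most three critical points, provided that some nonzero class in $H^2(M,\Q)$ has square zero. The fundamental group is arbitrary. Conversely, suppose that $M$ has a nonzero higher signature of positive degree, for a group satisfying the Novikov conjecture. Then a map $M\to S^n$, $n\geq 2$, with finitely many critical points exists only if $n=2$, $m$ is even and there is such a class, and it has at least three critical values. This determines the least number of critical points of a map $M\to S^n$ for every $n\geq 2$ and every closed oriented nonpositively curved manifold of dimension at least $9$.

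\noindent MSC Class: 57R45, 57R70, 57R67, 58K05.
\end{abstract}
\maketitle

\section{Motivation}
For closed manifolds $M$ and $N$, let $\varphi(M,N)$ denote the least number of critical points that a smooth map $M\to N$ can have. Church and Timourian \cite{CT} asked which pairs have finite nonzero $\varphi$, and what its value is. In two classical situations the answer does not depend on how complicated $M$ is. Farber and Sch\"utz \cite{FS} proved that $\varphi(M,S^1)\leq 1$ as soon as $H^1(M,\Z)\neq 0$. For an orientable surface of positive genus one has $\varphi(M,S^2)=3$ (see \cite{AF,AFK}), which is the topological counterpart of Belyi's theorem \cite{Be}.

Our aim is to show that the number three also governs maps to $S^2$ in high even dimensions. We prove that $\varphi(M,S^2)\leq 3$ for every closed oriented manifold of even dimension $m\geq 10$ which has a map to $S^2$ that is nonzero on $H^2(\,\cdot\,,\Q)$. We also prove that higher signatures obstruct any improvement of the bound, any removal of the hypotheses on parity and cohomology, and any analogue for $S^n$, $n\geq 3$. For instance, if $M$ is closed, oriented and nonpositively curved, $m\geq 9$ and $n\geq 2$, then
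\begin{equation}\label{formula}
\varphi(M^m,S^n)=\left\{\begin{array}{cl}
3,& \text{if $n=2$, $m$ is even and $c^2=0$ for some $0\neq c\in H^2(M,\Q)$};\\
\infty,& \text{otherwise}.
\end{array}\right.
\end{equation}

When $m\leq 2n-1$, apart from a few pairs of dimensions, a map with finitely many cone-like critical points exists only if $M$ fibers topologically (see \cite{AF,Fu1}). Funar and Pintea \cite{FP} showed that the range $m\geq 2n$ is different, by assembling manifolds with finite nonzero $\varphi(M^m,S^n)$ out of local models. Their manifolds are produced together with the maps, which leaves open what happens for a manifold given in advance. In dimension four, Etnyre and Fuller \cite{EF} found achiral Lefschetz fibrations on $M\sharp (S^2\times S^2)$ for all simply connected $M$. The survey \cite{Fu2} asks which $4$-manifolds have maps to surfaces with isolated critical points, and when such points can be merged. Lefschetz pencils give maps with isolated critical points on blow-ups of projective manifolds, with no uniform bound on their number. Simple maps to $S^2$ on general manifolds are known when circles of fold points are allowed (see \cite{GK,Sa}).

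The first part of the paper contains the existence proof. A regular fiber has a Seifert form over a group ring, as in Quinn's work on open books \cite{Q2}. We stabilize the fiber until the matrix of this form is triangular with three integral diagonal blocks. Each block gives one critical point, and what remains is a pseudo-isotopy. We absorb it into the same three points, by means of the Hatcher--Wagoner theorem. Both steps rest on a single factorization in the Steinberg group. The last part is devoted to higher signatures, and extends the use of the signature as an obstruction to fibering in \cite{CHS,FP}.

The existence theorem says nothing in dimensions $4$, $6$ and $8$. We also leave open the case where the higher signatures vanish and the existence theorem does not apply.

\section{Constructions of maps with finite $\varphi$ and statement of results}

\subsection{Blocks and local models}
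Manifolds are smooth, compact and oriented, corners are smoothed without comment, and $I=[0,1]$. Let $X$ be a closed connected manifold of dimension $d=m-2\geq 8$.

A \emph{block} with fiber $X$ is an $m$-manifold $Y$ with a fibration $\partial Y\to S^1$ and an identification of $X$ with the fiber over the base point. Two blocks are regarded as equal if a diffeomorphism matches these data. A diffeomorphism of $X$ \emph{transports} a block by changing the identification. The \emph{sum} $Y\natural Y'$ is obtained by gluing along neighborhoods $X\times I$ of the base fibers; it corresponds to putting two maps to disks side by side, and it is associative.

The block $Y$ \emph{presents} $M$ if $M=Y\cup X\times D^2$, glued by an isomorphism of boundary fibrations. The framed submanifold $X\times 0$ then determines a homotopy class of maps $M\to S^2$. If $M$ is the union of two blocks along an isomorphism of their boundary fibrations, then their sum presents $M$.

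Let $F\subset X$ be a submanifold of codimension zero. The block $Y$ is \emph{supported} in $F$ if
\[Y=B\cup (X\setminus {\rm int}\,F)\times D^2,\]
where $\partial B$ is an open book with page $F$ and the gluing is along the neighborhood $\partial F\times D^2$ of the binding. It is \emph{local} if this holds with $B$ a ball. Blocks with disjoint supports $F,F'$ commute, as their sum is the union of $B$, $B'$ and a product. If both are local, so is the sum: adding to $F\sqcup F'$ a neighborhood of an arc joining them replaces $B\sqcup B'$ by a boundary connected sum.

\begin{lemma}\label{cone}
If $M$ is presented by a sum of $s$ local blocks, then the corresponding homotopy class contains a smooth map $M\to S^2$ with at most $s$ critical points.
\end{lemma}
\begin{proof}
The open book on the sphere $\partial B$ gives a map $\partial B\to D^2$. Its cone, made flat at the vertex, is a smooth map $B\to D^2$ which is a submersion away from the vertex (see \cite{Loo,KN} and \cite[\S 2.1]{FP}). Extend it over the block by the projection to $D^2$. These maps and the projection of $X\times D^2$ fit together.
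\end{proof}

\subsection{Relative open books}\label{books}
Let $V$ be a cobordism from a closed manifold $X_-$ to $X$. Let $\Mod(V)$ be the group of isotopy classes of diffeomorphisms of $V$ which are the identity near $X_-$; they may move $X$. For such a diffeomorphism $\gamma$, with mapping torus $T_\gamma$, set
\[R(V,\gamma)=X_-\times D^2\cup T_\gamma .\]
This is a block with fiber $X$, which depends only on the class of $\gamma$ in $\Mod(V)$. It arises from $R(V,1)$ by cutting along a page $V$ and regluing by $\gamma$. Conjugating $\gamma$ transports the block. When $V=X\times I$, the diffeomorphism $\gamma$ is a \emph{pseudo-isotopy} of $X$.

\begin{lemma}\label{moves}
\begin{enumerate}
\item Suppose that $V$ consists of a collar of $X$ with two disjoint families of handles $H_1,H_2$ attached, and let $V_i$ be the union of the collar and $H_i$. For $\gamma_i\in\Mod(V_i)$, extended by the identity, we have $R(V,\gamma_1\gamma_2)=R(V_1,\gamma_1)\natural R(V_2,\gamma_2)$.
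\item Let $V'$ be another cobordism ending at $X$. Let $\delta$ be a diffeomorphism of $W=V\cup_XV'$ which preserves $V$ and $V'$ and is isotopic to the identity relative to a neighborhood of $\partial W$. Then $R(V',1)\natural R(V,\gamma)=R(V',\delta^{-1})\natural R(V,\delta\gamma)$.
\item Suppose that $V$ is obtained from $X_-\times I$ by attaching trivial $j$-handles over a disk $D\subset X_-$, with $2\leq j\leq d-2$. Let $V_D$ be the part of $V$ over $D$. If $\gamma$ is supported in $V_D$ and $\gamma_*-1$ is invertible on $H_j(V_D)$, then $R(V,\gamma)$ is local, supported in $V_D\cap X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The block $R(V,1)$ is the closure of $\partial(V\times D^2)\setminus X\times D^2$. Write $D^2$ as a union of half-disks $D_1,D_2$ and shrink the handles $H_i\times D^2$ to $H_i\times D_i$. This exhibits $R(V,1)$ as $R(V_1,1)\natural R(V_2,1)$. It leaves untouched a page $V_i$ lying over the middle of the arc $D_i\cap\partial D^2$. Now cut along these two pages and reglue by the $\gamma_i$.

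(2) In the sum, the pages through the base fibers form an interior hypersurface $W$. Cutting along it and regluing by $\delta$ does not change the block. It multiplies one monodromy by $\delta$ and the other by $\delta^{-1}$.

(3) Let $B$ be the union of $D\times D^2$ and the mapping torus of $\gamma|_{V_D}$. It is simply connected, and acyclic by the Wang sequence. Its boundary is an open book with simply connected page and nonempty binding, hence is simply connected. By Smale's theorem $B$ is a ball.
\end{proof}

We shall use the following \emph{stabilization of index $j$}. Choose a disk $D\subset X$ and create $N$ cancelling pairs of handles of indices $j$ and $j+1$ in $D\times I$. This splits $X\times I$ as $V\cup V'$, where $V$ contains $X\times 0$ and the $j$-handles, along
\[X^+=X\,\sharp\, N(S^j\times S^{d-j}).\]
Read from the top, $V'$ is built with trivial $(d-j)$-handles. For $D\subset F\subset X$ we write $F^+$ for the corresponding part of $X^+$.

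\subsection{Statement of results}
The main result is the following.

\begin{theorem}\label{three}
Let $M$ be a closed connected oriented manifold of even dimension $m\geq 10$, and let $f:M\to S^2$ be continuous. Suppose that $f$ has degree $\nu>54g_0$ on some closed connected oriented surface of genus $g_0$ mapped to $M$. Then $f$ is homotopic to a smooth map with at most three critical points.
\end{theorem}

\begin{corollary}\label{threecor}
If $M$ is as above and some nonzero class $c\in H^2(M,\Q)$ satisfies $c^2=0$, then $\varphi(M,S^2)\leq 3$.
\end{corollary}
\begin{proof}
The rationalization of $S^2$ is the fiber of the cup square $K(\Q,2)\to K(\Q,4)$, and it is also a telescope of self-maps of $S^2$. So a nonzero multiple of $c$ is pulled back by a map $M\to S^2$. This map has positive degree on some surface. Compose it with a self-map of $S^2$ of large degree and apply Theorem \ref{three}.
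\end{proof}

In particular $\varphi(M\sharp(S^2\times S^{m-2}),S^2)\leq 3$ for \emph{every} closed connected oriented $M$ of even dimension $m\geq 10$.

Say that a closed connected oriented manifold $M$ has an \emph{essential higher signature} if there are a group $\Gamma$ satisfying the Novikov conjecture, a map $u:M\to B\Gamma$ and a class $\xi\in H^j(B\Gamma,\Q)$ with $j>0$, such that $\langle L(M)\cup u^*\xi,[M]\rangle\neq 0$. By \cite{Ka} this holds when $M$ maps with nonzero degree to a closed nonpositively curved manifold of positive dimension.

\begin{theorem}\label{rigid}
Suppose that $M^m$ has an essential higher signature, and let $f:M\to S^n$, $n\geq 2$, be a smooth map with finitely many critical points. Then $n=2$, the dimension $m$ is even, $f$ is nonzero on $H^2(\,\cdot\,,\Q)$, and $f$ has at least three critical values.
\end{theorem}

Here $m$ is arbitrary, and the critical points need not be cone-like. The two theorems give at once:

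\begin{corollary}
Formula \eqref{formula} holds for all $n\geq 2$ and all manifolds of dimension $m\geq 9$ with an essential higher signature. In particular the torus satisfies $\varphi(T^m,S^2)=3$ for even $m\geq 10$. If $m$ is odd or $n\geq 3$, then $\varphi(M^m,S^n)=\infty$ for all $n\geq 2$ and all closed oriented hyperbolic or flat manifolds $M$ of positive dimension.
\end{corollary}

\section{Proof of Theorem \ref{three}}

\subsection{Preliminaries on Steinberg groups}\label{steinberg}
Let $\pi$ be a group and $z\in\pi$ a central element such that $z^\nu$ is a product of $g_0$ commutators, with $\nu>54g_0$. Put $\Lambda=\Z[\pi]$.

For $r\geq 3$ let $\St_r(\Lambda)$ be the Steinberg group, with generators $x_{pq}(\lambda)$, and put $w_{pq}=x_{pq}(1)x_{qp}(-1)x_{pq}(1)$. The group $\pi^r$, with generators $d_p(g)$, acts on it as the diagonal matrices do. Let $G_r$ be the quotient of $\St_r(\Lambda)\rtimes\pi^r$ by the relations
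\begin{equation}\label{swap}
w_{pq}\,d_q(g)\,w_{pq}^{-1}=d_p(g).
\end{equation}
Every element of $G_r$ has a matrix in $\GL_r(\Lambda)$. The element $\bz=d_1(z)\cdots d_r(z)$ is central. We use the same letters for elements of $\St_r(\Lambda)$ and their images, and write $\sim$ for conjugacy by an element of $\St_r(\Lambda)$.

We recall some standard consequences of the Steinberg relations (see \cite[\S\S 5, 9]{Mi}). Unitriangular subgroups inject into $\GL_r(\Lambda)$. Conjugation by $w_{pq}$ acts on the generators as it does on elementary matrices. The same is true for an element involving only a set $J$ of indices, acting on generators with exactly one index in $J$. An element of $\St_{r_1}(\Lambda)$ with trivial matrix is central in $\St_r(\Lambda)$ for $r>r_1$.

Let $\mathcal A^+$ be the subgroup generated by the $x_{pq}(\lambda)$ with $p$ odd and $q$ even, and $\mathcal A^-$ the one with $p$ even and $q$ odd. Together they generate $\St_r(\Lambda)$. Let $|x|$ be the word length in $G_r$ with respect to $\mathcal A^+\cup\mathcal A^-$. If one word is repeated on several disjoint sets of indices, with the same pattern of parities, the product has at most the length of that word.

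For $p,q$ of opposite parity the element
\[h(g)=d_p(g)d_q(g)^{-1}=d_p(g)w_{pq}d_p(g)^{-1}w_{pq}^{-1}\]
has length at most $6$, and $d_p([g,g'])=h(g)h(g')h(g^{-1}g'^{-1})$. Hence $|d_p(z^\nu)|\leq 18g_0$. Treating first the odd indices, then the even ones, and then a possible unpaired index, we get
\begin{equation}\label{short}
|\bz^{\nu}|\leq 54g_0<\nu \qquad\text{for every } r.
\end{equation}

Two polynomials are \emph{comaximal} if they generate the unit ideal of $\Z[T]$. If the integral matrices $\sigma_1,\sigma_2$ are annihilated by comaximal polynomials, then $\xi\mapsto\sigma_1\xi-\xi\sigma_2$ is bijective on matrices over $\Lambda$. Solving one diagonal at a time, we obtain:

\smallskip
\noindent $(*)$ \emph{Let $\sigma$ be block diagonal, with integral blocks annihilated by pairwise comaximal polynomials, and let $u$ be block unitriangular. Then $u\sigma$ and $\sigma u$ are conjugate to $\sigma$ by block unitriangular elements of the same shape. The same holds for $\bz\sigma$.}
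\smallskip

For a polynomial $\psi$ of odd degree put $\psi^*(T)=-T^{\deg\psi}\psi(1/T)$.

\begin{lemma}\label{polys}
There are monic polynomials $\psi_1,\psi_2,\ldots$ of distinct odd prime degrees, with $\psi_i(0)=-1$ and $\psi_i(1)=1$, such that all the $\psi_i$ and $\psi_i^*$ are pairwise comaximal.
\end{lemma}
\begin{proof}
Let $\Pi$ be the product of the $\psi_i\psi_i^*$ already constructed. It is monic and palindromic of even degree. Choose $s$ so that $\Theta=\Pi\cdot(T+1)^2(T-1)^{2s+1}$ has prime degree $2e+1$. Then $\Theta^*=\Theta$ and $\Theta(0)=-1$. Put $\psi=\Theta+T^e$, so that $\psi^*=\Theta-T^{e+1}$. Both are units modulo $\Theta$, hence comaximal with $\Pi$ and with $T+1$. Finally $\psi-\psi^*=T^e(T+1)$ is a unit modulo $\psi$.
\end{proof}

Let $N=tr$, and divide the indices into $t$ consecutive groups of size $r$. For $g\in G_r$ let $[g]_i\in G_N$ be its copy on the $i$-th group. Let $U$ be the block upper unitriangular subgroup. Let $U^+\subset U$ consist of the elements whose off-diagonal entries lie in the last block column, and let $U^-$ be the transposed subgroup.

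The next lemma is modeled on Sourour's factorization of matrices over a field \cite{So}. Its proof uses the Bruhat cell of a Coxeter element, as in \cite{St}.

\begin{lemma}\label{factor}
For every $b_0$ there is $t\geq 2$ with the following property. For all large $r$ there is an element $\sigma=[\sigma_1]_1\cdots[\sigma_t]_t$, with $\sigma_i\in\St_r(\Z)$, such that:
\begin{enumerate}
\item the matrices $1-\sigma$ and $1-\sigma\otimes\sigma$ are invertible over $\Z$, and the $\sigma_i$ are annihilated by pairwise comaximal polynomials;
\item for every $x\in\St_r(\Lambda)$ with $|x|\leq b_0$ there are $u^\pm\in U^\pm$ with
\[\bz\sigma\ \sim\ u^-\,\sigma\,[x]_t\,u^+ .\]
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{short} we can choose a multiple $t$ of $\nu$ such that $|\bz^tx^{-1}|\leq t-1$ whenever $|x|\leq b_0$, for every $r$. Let $\sigma_i$ be the product of an element on the odd indices and one on the even indices. For each of these $2t$ factors take a lift of a direct sum of companion matrices of two of the polynomials in Lemma \ref{polys}, using $4t$ distinct polynomials in all. These matrices have determinant $1$, and all large sizes occur because the degrees are coprime. Now (1) holds, since $\sigma$ and $\sigma^{-1}$ are annihilated by comaximal polynomials and $\psi_j(1)=1$.

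Let $l_i$ and $u_i$ be the block elementary elements with an identity matrix in position $(i+1,i)$ and $(i,i+1)$, respectively. Then $\omega_i=u_i^{-1}l_iu_i^{-1}$ is a product of elements $w_{pq}^{-1}$, and $[g]_i\,\omega_i=\omega_i\,[g]_{i+1}$. For $g_1,\ldots,g_t\in G_r$ put
\[L(g_1,\ldots,g_t)=[g_1]_1\,l_1\,[g_2]_2\,l_2\cdots l_{t-1}\,[g_t]_t .\]
Its matrix has the $g_i$ on the diagonal, identity blocks just below it, and zeros elsewhere.

\emph{Claim. If $g_1\cdots g_t=s_1\cdots s_t$, then $L(g_1,\ldots,g_t)\sim L(s_1,\ldots,s_t)\,u^+$ for some $u^+\in U^+$.}

Write $L(g)$ and $L(s)$ for short. Substitute $l_i=u_i\omega_iu_i$ and move the unitriangular factors outwards, by the usual rule for multiplying Bruhat cells along a reduced word. This gives $L(g)\in U\mu U$, where
\[\mu=[g_1]_1\,\omega_1\,[g_2]_2\cdots\omega_{t-1}\,[g_t]_t=\omega_1\cdots\omega_{t-1}\,[g_1\cdots g_t]_t .\]
So $L(s)$ lies in the same double coset. This double coset injects into $\GL_N(\Lambda)$. Indeed, if the matrix of $\mu u\mu^{-1}$ is upper unitriangular for some $u\in U$, then $u$ is a product of block elementary elements that $\mu$ conjugates into $U$, so $\mu u\mu^{-1}\in U$.

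Let $e_1$ be the first block of basis vectors. Put $v_1=e_1$ and $v_{i+1}=L(g)v_i-v_is_i$. Then $(v_1,\ldots,v_t)$ is the matrix of some $u\in U$. The matrices of $u^{-1}L(g)u$ and $L(s)$ have the same first $t-1$ block columns. Hence the first is the matrix of $L(s)u^+$, for some $u^+\in U^+$, times an invertible block in position $(t,t)$. That block is the identity, because the monomial part of a Bruhat decomposition is unique. Injectivity on $U\mu U$ now proves the claim.

Write $\bz^tx^{-1}=y_1'\cdots y_{t-1}'$ with $y_i'\in\mathcal A^+\cup\mathcal A^-$. The $\sigma_i$ normalize $\mathcal A^\pm$. So there are $y_i\in\mathcal A^+\cup\mathcal A^-$ such that the elements $s_i=\sigma_iy_i$ for $i<t$, and $s_t=\sigma_tx$, satisfy
\[s_1\cdots s_t=\sigma_1\cdots\sigma_t\,y_1'\cdots y_{t-1}'\,x=(\bz\sigma_1)\cdots(\bz\sigma_t).\]
By $(*)$ and the claim,
\[\bz\sigma\sim L(\bz\sigma_1,\ldots,\bz\sigma_t)\sim L(s_1,\ldots,s_{t-1})\,l_{t-1}\,[\sigma_tx]_t\,u^+ .\]
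Again by $(*)$, we have $s_i\sim\sigma_i$ for $i<t$, and then $L(s_1,\ldots,s_{t-1})$ is conjugate to $[\sigma_1]_1\cdots[\sigma_{t-1}]_{t-1}$ within the first $N-r$ indices. This conjugation preserves $U^\pm$ and fixes $[\sigma_tx]_t$. As $l_{t-1}\in U^-$, we obtain (2).
\end{proof}

\subsection{Highly connected fibers and their Seifert forms}\label{seifert}
From now on $m=2k\geq 10$, $\epsilon=(-1)^k$, and $f$ is as in Theorem \ref{three}. The homotopy class of $f$ is the framed cobordism class of a regular fiber $X$, which is nonempty. Write $M=Y\cup X\times D^2$, and view $X$ as a fiber of $\partial Y=X\times S^1$. The first step is an ambient surgery, as in \cite{Q1}.

\begin{lemma}\label{connected}
We can choose $X$ so that $(Y,X)$ is $(k-1)$-connected.
\end{lemma}
\begin{proof}
Suppose that $(Y,X)$ is $(j-1)$-connected, with $1\leq j\leq k-1$. There are finitely many disks $(D^j,S^{j-1})\to(Y,X)$ whose union with $X$ maps to $Y$ by a $j$-connected map. They can be taken disjointly embedded. The vector field tangent to $S^1$ extends to a normal field on them, since $m-j>j$. Thickening the disks orthogonally to this field gives a cooriented hypersurface $H$, which is a framed cobordism from $X$ to a submanifold $X'$.

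Let $Y'$ and $Y''$ be the exteriors of $X'$ and $H$, and push $H$ into $\partial Y''$. Up to homotopy, $Y$ is obtained from $Y''$ by attaching $(m-j)$-cells, $Y'$ from $Y''$ by attaching $(j+1)$-cells, and $H$ from $X'$ by attaching $(m-1-j)$-cells. Hence each of the maps $X'\to H\to Y''\to Y'$ is $j$-connected.
\end{proof}

Put $\pi=\pi_1X=\pi_1Y$ and $\Lambda=\Z[\pi]$. The meridian $z\in\pi$ commutes with $\pi_1X$, so it is central, and $\pi_1M=\pi/\langle z\rangle$. Make the surface of Theorem \ref{three} transverse to $X$ and remove disks around the intersection points. We see that $z^\nu$ is a product of $g_0$ commutators. Thus Section \ref{steinberg} applies, to $z$ and to $z^{-1}$.

By duality, the homology and cohomology of $(Y,X)$ are concentrated in degree $k$. So $P=H_k(Y,X;\Lambda)$ is stably free (see \cite[Lemma 2.3]{Wa}). A basis of $P$ is \emph{preferred} if it makes the torsion of $(Y,X)$ vanish in $\Wh(\pi)$.

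For $x\in P$ and real $s$, let $x_s$ be the relative class obtained by dragging the boundary of $x$ to the fiber over $s\in\mathbb R/\Z$. The \emph{Seifert form} and the \emph{monodromy} are
\[\langle x,y\rangle=x_0\cdot y_s\quad(0<s<1),\qquad \theta x=x_1 ,\]
where the dot is the intersection number in $\Lambda$. The form is linear in $y$ and antilinear in $x$ for the right module structure, and $*$ will denote the conjugate transpose. We have
\begin{equation}\label{identities}
\langle\theta y,x\rangle=\epsilon\,\overline{\langle x,y\rangle},\qquad (\theta-1)(\theta-z)=0 .
\end{equation}
The first identity is the symmetry of intersection numbers, and it implies that $\theta$ is an isometry. For the second, orient the meridian so that $\partial\theta=z\partial$. Then $\theta-z$ takes values in the image of $H_k(Y;\Lambda)$, on which $\theta$ is the identity. Poincar\'e duality is simple, so in a preferred basis the \emph{Seifert matrix} $S$ is invertible and trivial in $\Wh(\pi)$.

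Apply the stabilization of index $k-1$ to the hypersurface $X\times[-1,1]\subset X\times D^2$. This gives a submanifold $X^+\subset M$ framed cobordant to $X$, with exterior $Y^+$.

\begin{lemma}\label{stab}
The pair $(Y^+,X^+)$ is $(k-1)$-connected, with the same $\pi$ and $z$. Its Seifert form is the orthogonal sum of that of $X$ and of $N$ forms with bases $(a,\theta a,b,\theta b)$ and matrix
\[S_0=\begin{pmatrix}0&0&1&1+z\\0&0&0&1\\0&-\epsilon z&0&0\\ \epsilon&0&0&0\end{pmatrix}.\]
These bases extend a preferred basis of $P$ to a preferred basis.
\end{lemma}
\begin{proof}
We have $Y^+=Y^\circ\cup Z$, where $Z$ is the exterior of $D^+$ in the ball $D\times D^2$, and $Y^\circ$ deformation retracts to $Y$. The manifold $Z$ consists of two half-balls glued along $V_D\sqcup V'_D$. Hence $Z\simeq S^1\vee\bigvee_{2N}S^k$, the circle being the meridian, while $D^+\simeq\bigvee_{2N}S^{k-1}$. This gives the first assertion. It also shows that $K=H_k(Z,D^+;\Z[\pi_1Z])$ is free of rank $4N$.

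Comparing the Mayer--Vietoris sequence with the one for $N=0$, we find that the new module is $P\oplus(K\otimes\Lambda)$. As $\Wh(\Z)=0$, any basis of $K$ extends a preferred basis of $P$ to a preferred one. The classes of $P$ and their translates $x_s$ are carried by $Y^\circ$. So the sum is orthogonal and the form on $P$ is unchanged.

For each pair of handles let $a$ be the cocore in $V$ and $b$ the core in $V'$. These are $k$-disks with boundaries in opposite fibers of $\partial Y^+$, and we take the fiber containing $\partial b$ as base fiber. Pushing off the hypersurface gives $\langle a,a\rangle=\langle b,b\rangle=\langle b,a\rangle=0$. Up to sign, $\langle a,b\rangle-\epsilon\overline{\langle b,a\rangle}$ is the intersection number of $\partial a$ and $\partial b$ in $X^+$. We may therefore normalize $\langle a,b\rangle=1$. Different pairs are orthogonal. The identities \eqref{identities} hold in $K$ and give the other entries of $S_0$. Since $\det S_0=z$, our $4N$ classes form a basis of $K$.
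\end{proof}

\begin{lemma}\label{determinant}
There is a constant $b_0$ with the following property. For arbitrarily large $r$, some stabilization of $X$ has a Seifert matrix $S$ of size $r$, in a preferred basis, such that $xS\in\GL_r(\Z)$ for some $x\in\St_r(\Lambda)$ with $|x|\leq b_0$.
\end{lemma}
\begin{proof}
After stabilizing, $P$ is free and has a preferred basis. The class of $S$ in $K_1(\Lambda)$ is that of some $\pm g$, $g\in\pi$. We claim that $g$ is trivial in $H_1(M)$.

Let $\chi$ be a unitary character of $\pi_1M$, and indicate by a subscript the specialization at $\chi$. By \eqref{identities}, $\theta_\chi$ is unipotent and $\epsilon S^*=\theta^*S$. So the $\epsilon$-hermitian matrix $H_\chi=\frac12(S_\chi+\epsilon S_\chi^*)$ has determinant $\det S_\chi=\pm\chi(g)$, with a sign independent of $\chi$.

Let $P'\subset P_\chi$ be the image of $H_k(Y;\chi)$. When one argument lies in $P'$, the form $H_\chi$ is the ordinary intersection number. So the orthogonal of $P'$ is the image of $H_k(\partial Y,X;\chi)$. This is contained in $P'$, since on $X\times S^1$ the local system comes from $X$. Hence the signature of $H_\chi$ is that of $Y$ with coefficients in $\chi$. By Novikov additivity it is that of $M$ with coefficients in $\chi$, and by the index theorem \cite{AS} it does not depend on $\chi$. The rank and the signature determine the argument of the determinant. Thus $\chi(g)=1$ for all $\chi$, as claimed.

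So $g$ is a power of $z$ in $H_1(\pi)$, where $z$ has finite order. After further stabilizations the class of $S$ is that of $\pm1$. The matrix $S_0^{\oplus\nu}$ is a product of elementary matrices, because $z^\nu$ is a product of commutators. Hence for some $s$ the matrix $S\oplus S_0^{\oplus\nu s}$ is a product of elementary matrices and an integral matrix. Any number of additional summands $S_0^{\oplus\nu}$ can be reduced to the identity in parallel, by a word of fixed length.
\end{proof}

\subsection{Triangular Seifert matrices}
\begin{proposition}\label{triangular}
Some stabilization of $X$ has a preferred basis in which the Seifert matrix is block upper triangular, with three diagonal blocks, all of them integral.
\end{proposition}
\begin{proof}
Take $b_0$ from Lemma \ref{determinant}, then $t$ from Lemma \ref{factor}, and then $r$, $S$ and $x$ with $r$ large. We work with matrices. Put
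\[A=u^-\sigma,\qquad Q=[x]_t\,u^+,\qquad B=-(QA)^{-1}.\]
Then $A\sim\sigma$ by $(*)$, and $QA\sim z\sigma$. Let $\alpha$ be the $N\times r$ matrix with $\alpha^*=(0,\ldots,0,1)$. Only the last block column of $Q-1$ is nonzero, so $Q=1+\beta S^{-1}\alpha^*$ for some $\beta$. The last diagonal block of $Q$ is $x$, which gives $S+\alpha^*\beta=xS$.

Stabilize $N=tr$ more times. Let $y$ be the row of the $r$ old basis vectors, and let $a,\theta a,b,\theta b$ denote rows of $N$ new ones. Set
\[\begin{array}{lll}
a'=\theta b+b(A-1-z)+y\gamma, &\qquad& \gamma=-S^{-1}\alpha^*A,\\
b'=\theta a+aB^*+y\delta, && \delta^*=-B\beta S^{-1},\\
y'=y+a\alpha+b\beta . &&
\end{array}\]
The basis $(a,a';\,y';\,b,b')$ arises by elementary operations and a permutation, so it is preferred. The matrix $S_0$ shows that $\langle y',a\rangle$, $\langle b,a\rangle$, $\langle b,a'\rangle$, $\langle b',a\rangle$ and $\langle b,y'\rangle$ vanish, and that
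\[\langle y',a'\rangle=S\gamma+\alpha^*A=0,\qquad \langle b',y'\rangle=\delta^*S+B\beta=0,\]
\[\langle b',a'\rangle=1+BA+\delta^*S\gamma=1+BQA=0 .\]
So the Seifert matrix is block upper triangular. After replacing $b'$ by $-b'z^{-1}$, the diagonal blocks are
\[\begin{pmatrix}0&A\\ \epsilon&\ast\end{pmatrix},\qquad xS,\qquad \begin{pmatrix}0&\epsilon\\ z(QA)^{-1}&\ast\end{pmatrix}.\]
The middle block is integral. Replacing $(a,a')$ by $(a(w^*)^{-1},a'w)$ conjugates $A$ by $w$ and keeps the entry $\epsilon$. We may thus assume that $A=\sigma$, and likewise that $z(QA)^{-1}=\sigma^{-1}$.

Replacing $a'$ by $a'+a\xi$ adds $\xi^*\sigma+\epsilon\xi=\epsilon(1+J)\xi$ to the lower right entry of the first block, where $J\xi=\epsilon\xi^*\sigma$. We have $J^2\xi=\sigma^*\xi\sigma$, so $1-J^2$ is bijective by Lemma \ref{factor}(1). Hence $1+J$ is onto, and this entry can be made zero. The third block is treated in the same way. All these changes of basis have trivial torsion.
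\end{proof}

\subsection{Three local blocks and a pseudo-isotopy}
We now denote by $X$ the fiber given by Proposition \ref{triangular}. The \emph{top} of a pseudo-isotopy $C$ is its restriction to $X\times1$. If the top fixes a point, the image under $C$ of the vertical arc below that point projects to a loop in $X$, which we call the \emph{track} of $C$.

\begin{proposition}\label{realize}
There are a neighborhood $X_0\subset X$ of a bouquet of circles generating $\pi$, a disk $D\subset X_0$, three local blocks $Y_i$ supported away from $X_0$, and a pseudo-isotopy $C$ of $X$, such that
\[M=(Y_1\natural Y_2\natural Y_3)\cup R(X\times I,C).\]
The two boundaries are identified as mapping tori of the top of $C$, which is the identity on $D$. The track of $C$ is $z^{\pm1}$.
\end{proposition}
\begin{proof}
Regard $Y$ as a relative cobordism between the two halves $X\times I$ of its boundary. Represent the basis of Proposition \ref{triangular} by disks with boundaries in the lower half. They can be made disjointly embedded by pushing double points over the boundary, as in \cite[Chapter 4]{Wa}. As the basis is preferred, the complement of a neighborhood of these disks and of the lower half is an s-cobordism. So $Y$ is obtained from $(X\times I)\times I$ by attaching $k$-handles along a framed link $\ell=\bigcup\ell_p$ of $(k-1)$-spheres in $X\times I$, and the cores represent our basis.

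Project $\ell$ generically to $X^{2k-2}$. We get an immersion with transverse double points, at each of which one sheet passes over the other. Such a crossing, with its sheets so ordered, has a sign and an element of $\pi$. The entry $(p,q)$ of the Seifert matrix is computed by moving $\ell_p$ to one end of $X\times I$ and a parallel copy of $\ell_q$ to the other end. Up to a universal sign and the choice of which end is up, it is therefore the sum of the terms $\pm g$ over the crossings where $\ell_p$ passes over $\ell_q$. When $p=q$ the framing contributes an additional integer.

Suppose that two crossings contribute $g$ and $-g$ to the same entry. Join their upper points by an arc in $\ell_p$ and their lower points by an arc in $\ell_q$, avoiding the other crossings. By a vertical isotopy we can put the first arc above the second. The Whitney move along these arcs then lifts to an isotopy of $\ell$, which removes both crossings.

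Cancel as many crossings as possible. The basis divides $\ell$ into three sublinks, and now no sublink passes over an earlier one. We can therefore separate them into three layers $X\times I_1$, $X\times I_2$, $X\times I_3$. Moreover, all crossings within one sublink have trivial group element.

Take a neighborhood of the projection of the $i$-th sublink, and connect its components by a tree of arcs. Its fundamental group is free and maps trivially to $\pi$. Attach $2$-handles inside $X$ along a free basis. We obtain a simply connected submanifold $F_i\simeq\bigvee S^{k-1}$, and the spheres of the sublink form a basis of $H_{k-1}(F_i)$. By general position the $F_i$ can be chosen to miss a neighborhood $X_0$ of a generating bouquet.

Let $B_i$ be the union of $F_i\times I_i\times I$ and the corresponding handles. It is contractible with simply connected boundary, hence a ball. Its upper boundary $E_i$ is the result of surgery on $F_i\times I_i$, and is a simply connected relative cobordism from $F_i$ to $F_i$. Under duality, the map $H_k(B_i,F_i)\to H_k(B_i,E_i)$ is the $i$-th diagonal block of the Seifert matrix, which is invertible over $\Z$. So $E_i$ is an h-cobordism, and therefore a product. A product structure on $E_i$ makes $\partial B_i$ an open book with page $F_i$, and makes the $i$-th layer of $Y$ a local block.

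Thus the manifold $Y$ underlies a sum of three local blocks. The new fibration of $\partial Y$ agrees with the old one on the lower half. On the upper half the two product structures differ by a pseudo-isotopy. With the new boundary fibration, $X\times D^2$ is then a block $R(X\times I,C)$, where the top of $C$ is the monodromy of the new fibration. This is the identity on $X_0$. Finally, the section of the new fibration through a point of $X_0$ bounds a disk in $Y$. In $X\times S^1$ this section is homotopic to the product of the meridian and the track or its inverse. So the track is $z^{\pm1}$.
\end{proof}

\subsection{Handle slides and pseudo-isotopies}\label{slides}
It remains to remove $C$. We use the stabilization $W=X\times I=V\cup V'$ of index $3$ over the disk $D$, with $N\geq 3$ pairs of handles. Let $s\subset X^+$ be the union of the framed attaching spheres $s_q$ of the $4$-handles and of arcs joining them to a base point. Let $v$ be the vertical arc from this point to $X\times0$.

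Write $\Fr$ for the oriented frame bundle. Then
\[\pi_3(\Fr X^+)=\pi_3(\Fr V)=\pi_3(\Fr X)\oplus\Lambda^N,\]
where $\Lambda^N$ is the kernel of the map to $\pi_3(\Fr W)$. It has a basis $e_1,\ldots,e_N$ lifting the $s_q$. As $d\geq 8$, general position and the Smale--Hirsch theorem show that based framed links of $3$-spheres in $X^+$ are isotopic if their classes agree.

If the top of a pseudo-isotopy $C$ is the identity on $D$, define $C^+\in\Mod(V)$ to be $C$ on a collar of $X\times0$, and the product extension of its top on the rest of $V$.

\begin{lemma}\label{hudson}
Let $\gamma$ be a diffeomorphism of $V$ which is the identity near $(X\times0)\cup v\cup s$. Relative to a neighborhood of this set, $\gamma$ is isotopic to $C^+$, where the pseudo-isotopy $C$ is the identity on $D\times I$. The extension of $\gamma$ to $W$, by the identity on the $4$-handles, is isotopic to $C$. In particular, every element of $\Mod(V)$ acting trivially on $\pi_3(\Fr V)$ has the form $C^+$.
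\end{lemma}
\begin{proof}
The spheres $s_q$ are parallel to the cores of $V$. So the complement in $V$ of a regular neighborhood of $(X\times0)\cup v\cup s$ is a collar on the exterior of $s$ in $X^+$, and $\gamma$ is a pseudo-isotopy of this exterior. The exterior is obtained from $X\setminus{\rm int}\,D$ by attaching $3$-handles, whose cocores have codimension three. By Hudson's theorem \cite{Hu} that concordance implies isotopy, we can make $\gamma$ the identity over these handles. This proves the first two assertions. An element acting trivially on $\pi_3(\Fr V)$ can be isotoped to the identity near $v$, and then near $s$.
\end{proof}

Apply this with a disk in place of $X$, and use Cerf's theorem \cite{Ce} on simply connected pseudo-isotopies. We see that a diffeomorphism supported in $V_D$ and acting trivially on $\pi_3(\Fr V_D)$ is trivial in $\Mod(V)$.

\begin{lemma}\label{rho}
There is a homomorphism $\rho:G_N\to\Mod(V)$ such that $\rho(g)$ acts on $\Lambda^N$ by the matrix of $g$, and trivially on $\pi_3(\Fr X)$. The element $\rho(x_{pq}(\lambda))$ is a slide of the $q$-th handle over the $p$-th, and $\rho(d_q(g))$ drags the $q$-th handle along $g$. All elements of the image have representatives supported over $X_0$.
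\end{lemma}
\begin{proof}
Attach the $q$-th handle last, to the level $X^{(q)}$ containing the others. Consider loops of framed embeddings of its attaching sphere $S^2$ in $X^{(q)}$, stationary near a base point. By general position and the Smale--Hirsch theorem, their homotopy classes form the group $\pi_3(\Fr X^{(q)})$. Isotopy extension in a collar gives a homomorphism
\[\beta_q:\pi_3(\Fr X^{(q)})\to\Mod(V).\]
With a suitable sign, $\beta_q(\xi)$ sends $e_q$ to $e_q+\xi$ and fixes the other summands. Thus the image of $\beta_q$ is abelian and acts faithfully on $\pi_3(\Fr V)$. It is normalized by every diffeomorphism which is the identity on the $q$-th handle, because such a diffeomorphism carries loops to loops.

Put $\rho(x_{pq}(\lambda))=\beta_q(e_p\lambda)$. Dragging the handles along framed loops in $X\times1$ gives a homomorphism $\pi_1(\Fr X)^N\to\Mod(V)$. A full rotation of a handle is trivial by the remark preceding the lemma. So this homomorphism factors through $\pi^N$, and defines $\rho(d_q(g))$.

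Each Steinberg relation, and each relation of the semidirect product, computes the conjugate of some $x_{pq}(\lambda)$ by a generator whose image is in the image of $\beta_q$ or is the identity on the $q$-th handle. Both sides then lie in the image of $\beta_q$, and they agree because their matrices do. Next, $\rho(w_{pq})$ equals the diffeomorphism that exchanges two handles and reverses the core of one of them. Indeed both are supported in $V_D$, and they have the same action on $\pi_3(\Fr V_D)$. This gives \eqref{swap}. Finally, all the loops used can be chosen over $X_0$.
\end{proof}

We use the following form of the theorem of Hatcher and Wagoner (see \cite[Part I, Chapters IV--VI]{HW} and \cite{Ig}). There is a homomorphism $\Sigma$ from the group of isotopy classes of pseudo-isotopies of $X$ to a quotient $\Wh_2(\pi)$ of $K_2(\Lambda)$. Suppose that $C$ is obtained by creating cancelling pairs of $3$- and $4$-handles, sliding the $3$-handles according to a word $\kappa\in K_2(\Lambda)$, isotoping the attaching maps, and cancelling. Then $\Sigma(C)$ is the class of $\kappa$, up to an automorphism of $\Wh_2(\pi)$ which depends only on conventions. If $\Sigma(C)=0$, then $C$ can be obtained in this way from a single pair and no slides.

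\begin{lemma}\label{pseudo}
Let $C$ be a pseudo-isotopy whose top is the identity on $D$ and whose track is $z^{\pm1}$. There are $r_1$ and $\kappa\in\St_{r_1}(\Lambda)$, with trivial matrix, such that $C^+=\rho(\bz^{\pm1}\kappa)$ for every $N>r_1$, with $\kappa$ placed on any $r_1$ of the indices.
\end{lemma}
\begin{proof}
Choose $\kappa$ corresponding to $\Sigma(C)$. By Lemma \ref{hudson}, $\rho(\kappa)=C_1^+$ for some $C_1$ which is the identity on $D\times I$. The slides in $\kappa$, followed by an isotopy, carry the handle decomposition of $W$ to its image under $C_1$. Hence $\Sigma(C_1)=\Sigma(C)$.

So $CC_1^{-1}$ is obtained from a single pair of handles, which we take to be the first. By isotopy extension we may keep the $3$-handle at rest. The attaching sphere of the $4$-handle then moves from $s_1$ to a sphere $s_1'$ which meets the belt sphere transversally in one point. Moving $s_1'$ through spheres with this property does not change the class of the pseudo-isotopy. In this way we first make $s_1'$ agree with $s_1$ on the hemisphere running through the $3$-handle. The remaining hemispheres are homotopic as framed disks in $X$, since $s_1'$ and $s_1$ are freely homotopic. They are therefore isotopic in the complement of the attaching $2$-sphere. We may thus assume that $s_1$ moves along a loop.

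The path of the base point of $s_1$ is an element of $\pi$ fixing $e_1$, so it is trivial. After rotating the normal framing, we may assume that the loop is stationary near the base point. By general position it misses the rest of $s$ and the other handles. Extend it to an ambient isotopy of $X^+$, and let $\gamma$ be the trace of this isotopy in a collar of $X^+$ in $V$. Then $\gamma=1$ in $\Mod(V)$, and the extension of $\gamma$ to $W$ represents $CC_1^{-1}$ or its inverse. By Lemma \ref{hudson}, $CC_1^{-1}$ is isotopic to some $C_2$ which is the identity on $D\times I$ and satisfies $C_2^+=1$.

We have shown that $C$ is isotopic to $C_2C_1$. During the isotopy the tops move $D$ along a loop, whose class is $z^{\pm1}$ because $C_2C_1$ has trivial track. So $C^+$ differs from $(C_2C_1)^+=\rho(\kappa)$ by dragging all the handles along this loop.
\end{proof}

\subsection{End of the proof}
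Take the decomposition of Proposition \ref{realize}, and $\kappa$ from Lemma \ref{pseudo}. Replacing $z$ by $z^{-1}$ if needed, we may assume that the sign in that lemma is positive. Apply Lemma \ref{factor} with $b_0=|\kappa|$, with $r$ large and with $x=\kappa^{-1}$. Put $N=tr$, so that $C^+=\rho(\bz[\kappa]_t)$.

Insert a collar between the two pieces of Proposition \ref{realize}. It is a mapping torus with fiber $X\times I=V\cup V'$, and its monodromy is the identity over $D$. Give the mapping torus of $V$ to the piece $R(X\times I,C)$, and that of $V'$ to the other piece. We find that $M$ is presented by
\begin{equation}\label{five}
Y_1\natural Y_2\natural Y_3\natural R(V',1)\natural R(V,C^+).
\end{equation}
The fiber $X^+$ is framed cobordant to $X$, so the homotopy class is still that of $f$.

The element $\rho(\sigma)$ is represented by a diffeomorphism supported in $V_D$. It sends the framed link $\bigcup s_q$ to a link isotopic to one obtained from it by slides of the $4$-handles. It therefore extends to a diffeomorphism $\delta$ of $W$ supported in $D\times I$. By Cerf's theorem we can modify $\delta$ near $D\times1$ so that it is isotopic to the identity relative to $\partial W$. Lemma \ref{moves}(2) gives
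\[R(V',1)\natural R(V,C^+)=R(V',\delta^{-1})\natural R\big(V,\rho(\bz[\kappa]_t\sigma)\big).\]
By Alexander duality, the action of $\delta$ on $H_{d-3}(V_D')$ is dual to $\sigma$. So $Z_1=R(V',\delta^{-1})$ is local by Lemma \ref{moves}(3), and it is supported in $D^+$.

Write $\sigma=\sigma'\sigma''$ with $\sigma''=[\sigma_t]_t$. Since $[\kappa]_t$ is central in $\St_N(\Lambda)$, Lemma \ref{factor} gives
\[\bz[\kappa]_t\sigma\ \sim\ (u^-\sigma')(\sigma''u^+)=(v_-\sigma'v_-^{-1})(v_+\sigma''v_+^{-1})\]
for some $v_\pm\in U^\pm$. The last equality is $(*)$, as $1-\sigma'$ and $1-\sigma''$ are invertible. The elements $v_-$ and $\sigma'$ slide only the first $N-r$ handles, while $v_+$ and $\sigma''$ slide only the last $r$.

Let $V_1$ and $V_2$ be the unions of a collar of $X^+$ with these two families of handles. By Lemma \ref{moves}(1), the block $R(V,\rho(\bz[\kappa]_t\sigma))$ is a sum $Z_2\natural Z_3$, where $Z_2$ and $Z_3$ are transports of $R(V_1,\sigma')$ and $R(V_2,\sigma'')$. These last two blocks are local by Lemma \ref{moves}(3), and supported in $D^+$. The transporting diffeomorphisms are supported in $X_0^+$, by Lemma \ref{rho}.

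Thus the $Z_i$ are local and supported in $X_0^+$, whereas the $Y_i$ are supported away from $X_0^+$. The block \eqref{five} therefore equals
\[(Y_1\natural Z_1)\natural(Y_2\natural Z_2)\natural(Y_3\natural Z_3),\]
which is a sum of three local blocks. Lemma \ref{cone} completes the proof of Theorem \ref{three}. \qed

\section{Signatures}

\subsection{The symmetric signature}
Let $u:M\to B\Gamma$ give an essential higher signature. Put $K=\Q(i)$ and $A=K[\Gamma]$, with the involution given by complex conjugation and inversion. We use the cobordism groups $L^m(A)$ of symmetric Poincar\'e complexes, and the symmetric signature $\sigma^*(M)\in L^m(A)$ (see \cite{Ra1}). Call a class \emph{constant} if it comes from $L^m(K)$.

The Novikov conjecture for $\Gamma$ says that the assembly map
\[\bigoplus_j H_{m-4j}(B\Gamma,\Q)\to L^m(\Z[\Gamma])\otimes\Q\]
is injective. This map sends $u_*(L(M)\cap[M])$ to the symmetric signature (see \cite[\S 24]{Ra3}). Passing from $\Z[\Gamma]$ to $\Q[\Gamma]$ is a rational isomorphism on these groups (see \cite{Ra2}). Extending scalars to $K$ and then taking the real part is multiplication by $2$. Hence \emph{$\sigma^*(M)$ is not constant}. We shall show that it is constant in all the cases excluded by Theorem \ref{rigid}.

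\subsection{Cutting along an equator}
Let $f:M\to S^n$, $n\geq 2$, have finitely many critical points. Choose an equator $S^{n-1}$ containing no critical value. Let $E$ be its preimage, and $Y_1,Y_2$ the preimages of the two hemispheres. Write $E=E_+\cup E_-$, according to the two halves of the equator, and let $X\subset E_+\cap E_-$ be a fiber. Chains have coefficients in $A$. Put $P_i=C(Y_i,X)$.

Since $2$ is invertible, a symmetric structure on a complex $P$ is given by an $m$-cycle in $P\otimes_AP$ invariant under the transposition $T$, which is $K$-antilinear. Both $C(Y_i,E_+)$ and $C(Y_i,E_-)$ are equivalent to $P_i$. Poincar\'e--Lefschetz duality between them is therefore a nonsingular cycle $\eta_i\in P_i\otimes_AP_i$, which need not be symmetric.

\begin{lemma}\label{cut}
Let $\omega\in K$ satisfy $\omega+\bar\omega=1$, and put $\eta_{i,\omega}=\omega\eta_i+\bar\omega T\eta_i$. If one of $\eta_{1,\omega}$, $\eta_{2,\omega}$ is nonsingular, then so is the other, and
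\[\sigma^*(M)=[P_1,\eta_{1,\omega}]+[P_2,\eta_{2,\omega}].\]
\end{lemma}
\begin{proof}
Let $\Delta$ be a natural $T$-invariant chain diagonal, and put $Q=C(E,X)$. The diagonal of $E$ lies in $(E_+\times E)\cup(E\times E_-)$. So the image of $\Delta[E]$ in
\[Q\otimes_AQ\simeq C(E,E_+)\otimes_AC(E,E_-)\]
bounds a canonical chain $e$. By the definition of the relative cap product, $\eta_1=\Delta[Y_1]-e$ and $\eta_2=\Delta[Y_2]+e$.

The chain $\omega e+\bar\omega Te$ is $T$-invariant and has the same boundary as $e$. It makes $C(E)\to Q$ a symmetric pair. The unions of this pair with $Y_1$ and with $Y_2$, with opposite orientations, are the complexes $(P_i,\eta_{i,\omega})$. By the five lemma, either union is Poincar\'e exactly when the pair is. The formula is the usual cobordism between the three unions formed from three Poincar\'e pairs with a common boundary.
\end{proof}

\subsection{Homology near the singular fibers}
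The cycle $\eta_i$ is inverse to the Seifert pairing $H_p(P_i)\times H_{m-p}(P_i)\to A$. This pairing is the intersection number of two relative cycles whose boundaries have been dragged into $E_+$ and $E_-$, respectively.

\begin{lemma}\label{local}
The complex $P_i$ is equivalent to a complex with zero differential of the form $\bigoplus_yH_y\otimes_{\Q}A$. Here $y$ runs over the critical values in the hemisphere, and the $H_y$ are finite-dimensional graded rational vector spaces. On each summand the Seifert pairing is induced from $\Q$. Different summands are orthogonal if $n\geq 3$. If $n=2$, the pairing is block triangular.
\end{lemma}
\begin{proof}
By Sard's theorem we can choose small disjoint balls around the critical points over $y$, whose boundaries are transverse to the fiber over $y$. Let $D_y$ be a much smaller disk around $y$, and let $B_y$ be the part of $f^{-1}(D_y)$ inside the balls. By Ehresmann's theorem the rest of $f^{-1}(D_y)$ is a trivial fibration over $D_y$.

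Let $X_y$ be a fiber over $\partial D_y$. By excision, $C(f^{-1}(D_y),X_y)\simeq C(B_y,B_y\cap X_y)$. The local system is trivial on the balls, so this complex is induced from $\Q$. Put $H_y=H_*(B_y,B_y\cap X_y;\Q)$. Joining the disks $D_y$ to the base point by disjoint arcs gives the direct sum decomposition.

Two classes from the same summand can be carried to $E_+$ and $E_-$ over disjoint arcs. They then meet only in $B_y$, so their pairing is rational. For different summands the arcs can be made disjoint when $n\geq 3$. When $n=2$, number the arcs in the order in which they leave the base point. Two of them become disjoint when their ends are moved apart in the direction given by this order.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}}
Suppose first that $n=2$ and that there are at most two critical values. Put at most one in each hemisphere. By Lemma \ref{local} each $(P_i,\eta_i)$ is induced from $\Q$. The determinant of $\omega\eta_1+(1-\omega)T\eta_1$ is a polynomial in $\omega$ which is nonzero at $1$. So Lemma \ref{cut} applies for some $\omega\in\frac12+i\Q$, and $\sigma^*(M)$ is constant.

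In the other cases, put all the critical values in the first hemisphere. Then $P_2\simeq0$, and Lemma \ref{cut} gives $\sigma^*(M)=[P_1,\eta_{1,1/2}]$. If $n\geq 3$, this class is constant by Lemma \ref{local}. In general, a Poincar\'e complex with zero differential is the sum of its middle-dimensional form and a hyperbolic complex. So $\sigma^*(M)=0$ if $m$ is odd.

There remains the case where $n=2$, $m=2k$, and $f$ is zero on $H^2(\,\cdot\,,\Q)$. A multiple of the Thom class of the regular fiber at infinity then vanishes in $H^2(M,\Z)$. So there is a homomorphism $\pi_1Y_1\to\Z=\langle\tau\rangle$ sending every meridian to the same element $z=\tau^j$, $j\neq0$. Use coefficients in $\Q[\Gamma\times\Z]$. Lemma \ref{local} and the identities \eqref{identities} hold with the same proofs. The Seifert matrix $S$ in degree $k$ is thus block triangular with invertible rational diagonal blocks, and
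\[\theta=\epsilon(S^*)^{-1}S,\qquad(\theta-1)(\theta-z)=0 .\]
In particular $e=(\theta-1)/(z-1)$ is an idempotent matrix over $\Q(\tau)[\Gamma]$.

Let $\tr$ be the sum of the coefficients of $1\in\Gamma$ in the diagonal entries, and let a dot denote $d/d\tau$. The function $\Phi\mapsto\tr(\Phi^{-1}\dot\Phi)$ on invertible matrices takes products to sums. It vanishes on block triangular matrices with constant diagonal blocks, hence on $\theta$. On the other hand, $e^2=e$ implies $\tr\dot e=\tr(e\dot e)=0$. From $\theta=1+(z-1)e$ we get
\[0=\tr(\theta^{-1}\dot\theta)=j\,\tau^{-1}\tr e .\]
By Kaplansky's theorem, an idempotent matrix of trace zero over a group algebra in characteristic zero is zero (see \cite[Chapter 2]{Pa}). So $\theta=1$ and $S=\epsilon S^*$. A block triangular matrix with this symmetry is block diagonal, so $S$ is rational. Setting $\tau=1$, we see that the middle-dimensional form of $(P_1,\eta_{1,1/2})$ is induced from $\Q$. Hence $\sigma^*(M)$ is constant in this case as well. \qed

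\begin{remark}
The Novikov conjecture was used only to know that $\sigma^*(M)$ is not constant. For an arbitrary group $\Gamma$, the conclusion of Theorem \ref{rigid} holds whenever the symmetric signature of $M$ over $\Q(i)[\Gamma]$ does not come from the trivial group.
\end{remark}

\end{document}
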